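\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{E^{\xi}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Almost sure one-point localization for branching random walk\\[1mm]
in heavy-tailed environment on any graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Particles move on a countable set as an arbitrary Markov chain with bounded jump rates, and branch at rates given by an i.i.d.\ potential. For Pareto potentials we prove that the system either explodes or localizes: almost surely, outside a set of times of finite Lebesgue measure, one site carries all but a vanishing fraction of the population. We also characterize the continuous distributions for which this holds for every chain. They are those whose record values have summable reciprocal increments; among Weibull laws, those with exponent less than $1/2$. The same localization holds for the parabolic Anderson model. Finally, for some chains no finite number of sites carries the particles at all large times.
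\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Attach a positive random number $\xi(x)$ to each site $x$ of a countable set. Particles perform independent random walks, and a particle at $x$ is replaced by two at rate $\xi(x)$. Since the work of G\"artner and Molchanov~\cite{GM90}, the main prediction for this system has been \emph{intermittency}: at large times, almost the whole population should live on a few sites of high potential.

For the expected particle numbers given $\xi$, which solve the \emph{parabolic Anderson model} (PAM), much is known on $\Z^d$. With Pareto potential, one site carries the mass with high probability, and two sites do so almost surely~\cite{KLMS09}. One site suffices with high probability for Weibull potentials~\cite{ST14,FM14}, and one island for doubly exponential potentials~\cite{BKS18}. Archer and Pein~\cite{AP22} extended the Pareto results to critical Galton--Watson trees, and predicted the same behaviour on other critical random graphs. See~\cite{K20} for a survey, which also explains the interest of other graphs as spaces of genotypes.

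The particle system need not follow its expectation. For Pareto potential on $\Z^d$, Ortgiese and Roberts showed that it follows a different growth process, the lilypad model~\cite{OR16,OR18}. They used this in~\cite{OR17} to prove one-point localization in probability, and left the almost sure behaviour open. As far as we know, theirs is still the strongest localization theorem in the literature for this system; see also the discussion in~\cite{MS24}.

All these proofs first locate the dominant site, by balancing its potential against the cost of reaching it, so they depend on the geometry. In this article we prove localization without locating the site. This leads to an almost sure theorem for every migration mechanism, under a condition on the potential that is necessary and sufficient.

\subsection{Main results}

A \emph{network} consists of a countable set $S$, a site $o\in S$, and jump rates $q(x,y)\ge0$, $x\ne y$, such that $\sum_y q(x,y)\le1$ for all $x$ and infinitely many sites are accessible from each site. We do not assume symmetry, irreducibility or local finiteness. Any other bound on the total jump rate can be reduced to $1$ by rescaling time.

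Let $\xi(x)$, $x\in S$, be i.i.d.\ under $\Prob$, with a continuous distribution function on $(0,\infty)$. The system starts with one particle at $o$. A particle at $x$ branches at rate $\xi(x)$ and jumps to $y$ at rate $q(x,y)$. We write $P^\xi$ for its law given $\xi$, and $\P$ for the averaged law. Let $N(x,t)$ be the number of particles at $x$ at time $t$, let $N(t)=\sum_xN(x,t)$, and let $\zeta\le\infty$ be the explosion time. For $t<\zeta$, let $w_t$ maximize $N(\cdot,t)$.

Let $R_1<R_2<\cdots$ be the record values of an i.i.d.\ sequence with the law of $\xi(o)$. Our condition is
\begin{equation}\tag{R}\label{R}
\sum_{k\ge1}\frac1{R_{k+1}-R_k}<\infty\quad\text{almost surely.}
\end{equation}

\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item If \eqref{R} holds, then on every network, almost surely on $\{\zeta=\infty\}$, there is a set $\mathcal E\subset[0,\infty)$ of finite Lebesgue measure such that
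\[\frac{N(w_t,t)}{N(t)}\to1\quad\text{as }t\to\infty,\ t\notin\mathcal E.\]
\item If \eqref{R} fails, there is a network on which, almost surely, $\zeta=\infty$ and the set $\{t:N(w_t,t)\le\frac23N(t)\}$ has infinite Lebesgue measure.
\end{enumerate}
\end{thm}

At deterministic times no exceptions are needed.

\begin{cor}\label{fixed}
Assume \eqref{R}, and let $(t_n)$ be deterministic with $\inf_n(t_{n+1}-t_n)>0$. On every network, $N(w_{t_n},t_n)/N(t_n)\to1$ almost surely on $\{\zeta=\infty\}$. In particular, $N(w_t,t)/N(t)\to1$ in probability on $\{\zeta=\infty\}$ as $t\to\infty$.
\end{cor}

The two cities theorem of~\cite{KLMS09} suggests that $\mathcal E$ could be removed by allowing a second site. In general no finite number of sites is enough.

\begin{thm}\label{cascade}
Let $\Prob(\xi(o)>x)=x^{-\alpha}$ for $x\ge1$, where $\alpha>0$. There is a network on which, almost surely, $\zeta=\infty$ and $\liminf_{t\to\infty}N(w_t,t)/N(t)=0$.
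\end{thm}

The method also applies to the PAM. Put $u(x,t)=\Ex[N(x,t)]$ and $U(t)=\Ex[N(t)]$.

\begin{thm}\label{pam}
Assume \eqref{R}. On every network, almost surely on the event that $U(t)<\infty$ for all $t$, we have $\max_xu(x,t)/U(t)\to1$ as $t\to\infty$ outside a set of finite Lebesgue measure.
\end{thm}

\begin{remark}\emph{Examples.}
Put $\Lambda(x)=-\log\Prob(\xi(o)>x)$. The records form a Poisson process of intensity $d\Lambda$~\cite[Section 4.1]{Re87}, so the $E_k=\Lambda(R_{k+1})-\Lambda(R_k)$ are independent standard exponentials. It follows that \eqref{R} holds for all Pareto and log-normal laws. For the Weibull law $\Lambda(x)=x^\gamma$ we have $R_{k+1}-R_k\sim\gamma^{-1}k^{1/\gamma-1}E_k$. By the three series theorem, \eqref{R} then holds exactly when $\gamma<1/2$.

Suppose that the largest potential within $r$ steps of $o$ is $O(r)$. Since the number of jumps by time $t$ is dominated by a Poisson variable, the Feynman--Kac formula gives $U(t)<\infty$ for all $t$, so $\zeta=\infty$. For Pareto potential this applies whenever $O(r^d)$ sites lie within $r$ steps, for some $d<\alpha$. Thus Corollary~\ref{fixed} contains the main theorem of~\cite{OR17}. It equally covers percolation clusters, fractal graphs, random trees and planar maps of polynomial growth, and lattice walks with drift or inhomogeneous bounded rates.
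\end{remark}

\begin{remark}\emph{What is not proved.}
We do not identify $w_t$, nor decide whether two sites suffice at all large times on $\Z^d$. On graphs of exponential growth, tails this heavy should cause explosion, and then Theorem~\ref{main}(i) is empty. Theorem~\ref{main}(ii) does not rule out localization in probability for lighter tails.
\end{remark}

\subsection{Two facts about Yule processes}

The \emph{clan} of a particle consists of those of its descendants that have not yet moved.

\begin{lem}\label{yule}
\begin{enumerate}[(i)]
\item Start with $n$ particles, which branch at rates at most $\lambda$ and may be removed. If $Z(s)$ is the population size, then $e^{-\lambda s}Z(s)$ is a supermartingale whose supremum has mean at most $3n$.
\item Let $\lambda\ge1$, and take a particle at a site with potential greater than $\lambda+1$. Conditionally on an event of probability $\lambda/(\lambda+1)$, its clan contains a Yule process $Y$ of rate $\lambda$. The law of $W=\inf_se^{-\lambda s}Y(s)$ does not depend on $\lambda$, and $E[\log(1/W)]<\infty$.
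\end{enumerate}
\end{lem}

\begin{proof}
In (i) the drift of $Z$ is at most $\lambda Z$. For the supremum, dominate by Yule processes and use Doob's inequality with $E[(e^{-\lambda s}Y(s))^2]\le2$.

In (ii) the clan contains a birth--death process with rates $\lambda+1$ and $1$. This survives with probability $\lambda/(\lambda+1)$, and given survival its individuals with infinite line of descent form a Yule process of rate $\lambda$ (see~\cite{AN72,OC93}). Looking just before each birth gives $\log(1/W)=\sup_n(\sum_{i\le n}E_i/i-\log n)$ with independent standard exponentials $E_i$. This is at most $1$ plus the supremum of the $L^2$-bounded martingale $\sum_{i\le n}(E_i-1)/i$.
\end{proof}

Fix $c_0\in(0,1/2)$ with $P(W\ge c_0)\ge2c_0$.

\subsection{Idea of the proof and layout of the article}

Fix a level $a$, and stop each particle when it first reaches a site with potential above $a$. The arrivals give each such site a weight, and the weights do not depend on the values of the potential above $a$. A site with potential only slightly above $a$ can matter only if it has a fair share of the weight, since most of its competitors grow faster. The shares sum to one, whatever the geometry.

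Now suppose that a potential above $a$ has probability $h$ of lying in an interval $J$ just above $a$. Then some site with potential in $J$ matters with probability $O(h)$, and two such sites matter with probability $O(h^2)$. The same bounds describe how often $J$ contains one or two records. We prove the second bound, uniformly in time, in Section~\ref{sec:two}.

Section~\ref{sec:summit} deduces that most particles sit at the best site that their ancestors have visited. Localization therefore fails only while one group of sites overtakes another. If their potentials differ by $g$, this takes time $O(1/g)$. In Section~\ref{sec:scales} we add up these times, which is where \eqref{R} appears. Section~\ref{sec:sharp} constructs the networks of Theorems~\ref{main}(ii) and~\ref{cascade}.

We take from~\cite{OR17} the ideas of conditioning on first arrivals and of sorting particles by the best site visited; the latter is also used in~\cite{CCP12}. Records describe the successive leaders in simplified models of evolution~\cite{KJ05}; see~\cite{FS26} for sweeps among independent branching families. Our exchange argument is related in spirit to the isolation lemma~\cite{MVV87}, and Proposition~\ref{two} plays the role that Minami's estimate~\cite{Mi96} plays for eigenvalues. No result of these papers is used in the proofs.

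\subsection{Summits, entrants and weights}\label{sec:defs}

The \emph{summit} of a particle is the site of largest potential on its ancestral path, and its \emph{height} is the potential there. A particle is \emph{displaced} if it is not at its summit. Let $N_{\le c}(t)$ count the particles of height at most $c$, and let $p_t(y)$ be the fraction of particles with summit $y$. For an interval $J$, put
\[\Delta_J(t)=\sum_{y\ne z:\ \xi(y),\xi(z)\in J}p_t(y)p_t(z).\]

Fix $\xi$, a number $\lambda\ge1$, and a set $\Gamma\subset S$ outside which $\xi\le\lambda$. Call a site \emph{high} if its potential exceeds $\lambda+1$. An \emph{entrant} is a particle at the moment when its ancestral path first lies in $\Gamma$. An entrant $v$ has a time $\tau_v$, a site $y_v$ and a \emph{weight} $\omega_v=e^{-\lambda\tau_v}$. The \emph{stopped system} is obtained by freezing the entrants. It does not explode, and it does not depend on the values of $\xi$ in $\Gamma$. Given the stopped system, the families of the entrants are independent branching random walks. We construct all of these regardless of explosion.

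By Lemma~\ref{yule}(ii) and some extra randomization, we can attach to the family of each entrant a Bernoulli variable $\chi_v$ of mean exactly $c_0$, with the following property. If $y_v$ is high and $\chi_v=1$, the clan of $v$ has size at least $c_0e^{\lambda s}$ at time $\tau_v+s$, for all $s\ge0$. The $\chi_v$ are i.i.d.\ given $\xi$ and the stopped system.

Let $Z_0(t)$ count the particles whose paths have not entered $\Gamma$, and set
\[Q(t)=e^{-\lambda t}Z_0(t)+\sum_{v:\ y_v\text{ high},\ \tau_v\le t}\chi_v\omega_v,
\qquad B=\sum_{v:\ y_v\text{ high}}\chi_v\omega_v .\]
We reveal the whole family of $v$, and $\chi_v$, at time $\tau_v$. In this filtration $Q$ is a supermartingale, since an entrance never increases it, and $Q(\infty)\ge B$. For the same reason, the total weight of the entrants has mean at most the initial number of particles. Moreover,
\begin{equation}\label{lower}
Z_0(t)+\#\{\text{particles at time $t$ in clans of entrants at high sites}\}\ge c_0e^{\lambda t}Q(t).
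\end{equation}

Suprema of fractions of the population are over $t<\zeta$, and $0/0=0$. Constants $c,C>0$ may change from line to line. They may depend on parameters called $\eps$ or $\eta$, but never on the network.

\section{Competing sites rarely have similar potentials}\label{sec:two}

Let $0\le a<\lambda$ with $\lambda\ge1$, and take $\Gamma=\{x:\xi(x)>a\}$. Let $Z^{(2)}(t)$ count the particles of height at most $\lambda$ whose paths have visited two different sites of $\Gamma$. We assume that the potential is unbounded, as it is under \eqref{R}, and put
\[h=\Prob\big(\xi(o)\le\lambda+1\,\big|\,\xi(o)>a\big)\le1\wedge\big(\Lambda(\lambda+1)-\Lambda(a)\big).\]

\begin{prop}\label{two}
There is an absolute constant $C$ such that, for any number of initial particles at $o$,
\[\E\Big[\sup_t\frac{Z^{(2)}(t)}{N(t)}\Big]\le Ch^2
\qquad\text{and}\qquad
\E\Big[\sup_t\Delta_{(a,\lambda]}(t)\Big]\le Ch^2 .\]
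\end{prop}

Two lemmas remove the supremum over time.

\begin{lem}\label{terminal}
Let $Q\ge0$ be a right-continuous supermartingale with $Q(\infty)\ge B\ge0$. Let $k\le2$, and let $A_1,\dots,A_k\ge0$ be adapted, non-decreasing, right-continuous step processes with finite limits. Then
\[E\Big[\sup_t\prod_{i\le k}\frac{A_i(t)}{A_i(t)+Q(t)}\Big]\le8\,E\Big[\prod_{i\le k}\frac{A_i(\infty)}{A_i(\infty)+B}\Big].\]
\end{lem}

In the second lemma, $\xi$, $\lambda$ and $\Gamma$ are general, as in Section~\ref{sec:defs}. Consider a set $\cA$ of entrants, selected according to their ancestral paths. Let $\Phi(\cA)$ be its total weight, and let $Z_\cA(t)$ count its descendants of height at most $\lambda$.

\begin{lem}\label{compare}
For $k\le2$ disjoint such sets,
\[\Ex\Big[\sup_t\prod_{i\le k}\frac{Z_{\cA_i}(t)}{N(t)}\Big]\le C\,\Ex\Big[\prod_{i\le k}\frac{\Phi(\cA_i)}{\Phi(\cA_i)+B}\Big].\]
\end{lem}

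We deduce the proposition before proving the lemmas.

\begin{proof}[Proof of Proposition~\ref{two}]
We may assume that $h\le1/2$. Condition throughout on $\Gamma$ and on the potential outside $\Gamma$. Call a site of $\Gamma$ \emph{marginal} if it is not high. The sites of $\Gamma$ are marginal independently with probability $h$, independently of the stopped system and the $\chi_v$.

\emph{Step 1: exchange.} Let $\cA$ be a set of entrants at one site $y$, and put $B(\cA)=\sum_{v\in\cA}\chi_v\omega_v$. Suppose that $G,R\ge0$ and the weights involve neither $\xi(y)$ nor $(\chi_v)_{v\in\cA}$. Then
\begin{equation}\label{exchange}
\E\Big[G\,\ind_{\{y\text{ marginal}\}}\frac{\Phi(\cA)}{\Phi(\cA)+R}\Big]
\le\frac{2h}{c_0}\,\E\Big[G\,\ind_{\{y\text{ high}\}}\frac{B(\cA)}{B(\cA)+R}\Big].
\end{equation}
Indeed, $h/(1-h)\le2h$, and $B(\cA)$ is at most $\Phi(\cA)$ and has conditional mean $c_0\Phi(\cA)$.

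Write $\Phi_y$, $B_y$ and $Z_y$ when $\cA$ is the set of all entrants at $y$. Thus $B=\sum_{y\text{ high}}B_y$, and $Z_y=0$ unless $y$ is marginal.

\emph{Step 2: two different entrance sites.} For $y\ne z$, let $R_{yz}$ be the sum of $B_x$ over high $x\notin\{y,z\}$. By Lemma~\ref{compare} and two applications of \eqref{exchange},
\[\sum_{y\ne z}\E\Big[\sup_t\frac{Z_y(t)Z_z(t)}{N(t)^2}\Big]
\le Ch^2\,\E\Big[\sum_{y\ne z\text{ high}}\frac{B_y}{B-B_z}\cdot\frac{B_z}{B-B_y}\Big].\]
If $B_y\ge B_z$ then $B-B_z\ge B/2$. Summing first over $z$ and then over $y$, such pairs contribute at most $2$ to the last sum. By symmetry the sum is at most $4$, so
\begin{equation}\label{pairs}
\sum_{y\ne z}\E\Big[\sup_t\frac{Z_y(t)Z_z(t)}{N(t)^2}\Big]\le Ch^2 .
\end{equation}

\emph{Step 3: two sites on one path.} Fix $y\in\Gamma$ and work on $\{\xi(y)\le\lambda\}$. We may then apply Lemma~\ref{compare} to $\Gamma\setminus\{y\}$. Its entrants are the entrants to $\Gamma$ at sites other than $y$, together with new ones whose paths have visited $y$. Let $\cA_{yz}$ be the set of new entrants at $z$. Put $\Psi_{yz}=\Phi(\cA_{yz})$, $\Psi_y=\sum_z\Psi_{yz}$ and $B_{yz}=B(\cA_{yz})$, and let
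\[R_y=\sum_{x\ne y\text{ high}}B_x-\max_{x\ne y\text{ high}}B_x .\]
Only marginal $z$ have $Z_{\cA_{yz}}\ne0$. Apply Lemma~\ref{compare}, and then \eqref{exchange} at $z$ with $R=\sum_{x\ne z\text{ high}}(B_x+B_{yx})$. When $z$ is high, $B_{yz}+R\ge\sum_{x\text{ high}}B_{yx}+R_y$. Hence
\begin{align*}
\sum_z\E\Big[\ind_{\{\xi(y)\le\lambda\}}\sup_t\frac{Z_{\cA_{yz}}(t)}{N(t)}\Big]
&\le Ch\,\E\Big[\ind_{\{\xi(y)\le\lambda\}}\frac{\sum_{z\text{ high}}B_{yz}}{\sum_{x\text{ high}}B_{yx}+R_y}\Big]\\
&\le Ch\,\E\Big[\ind_{\{\xi(y)\le\lambda\}}\frac{\Psi_y}{\Psi_y+R_y}\Big].
\end{align*}
Given $\xi$, the system stopped on $\Gamma$, and $R_y$, the mean of $\Psi_y$ is at most $\Phi_y$. By concavity we may replace $\Psi_y$ by $\Phi_y$. Now \eqref{exchange} at $y$ bounds the result by $Ch^2\,\E[\ind_{\{y\text{ high}\}}B_y/(B_y+R_y)]$.

We have $\sum_{y\text{ high}}B_y/(B_y+R_y)\le2$. Indeed, a high site $y^*$ maximizing $B_y$ contributes at most $1$, and all the other terms have denominator $B-B_{y^*}$. Every particle counted by $Z^{(2)}$ is counted by some $Z_{\cA_{yz}}$, so summing over $y$ proves the first bound.

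Finally, a particle with height in $(a,\lambda]$ that is not counted by $Z^{(2)}$ entered $\Gamma$ at its summit. So $\Delta_{(a,\lambda]}\le2Z^{(2)}/N+\sum_{y\ne z}Z_yZ_z/N^2$, and \eqref{pairs} gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{terminal}]
Let $F(t)$ and $F'$ be the products on the left and on the right. For $\delta>0$, let $\sigma=\inf\{t:F(t)>\delta\}$. On $\{\sigma<\infty\}$, optional stopping and Markov's inequality show that $B\le2Q(\sigma)$ with conditional probability at least $1/2$. In that case $F'\ge F(\sigma)/4\ge\delta/4$. Thus $P(\sup F>\delta)\le2P(F'\ge\delta/4)$. Integrate over $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compare}]
Let $W_v^*=\sup_se^{-\lambda s}Z_{\{v\}}(\tau_v+s)$ and $A_i(t)=\sum_{v\in\cA_i,\,\tau_v\le t}W_v^*\omega_v$, so that $Z_{\cA_i}(t)\le e^{\lambda t}A_i(t)$. No particle in \eqref{lower} is counted by $Z_{\cA_i}$. Hence
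\[\frac{Z_{\cA_i}(t)}{N(t)}\le\frac{A_i(t)}{A_i(t)+c_0Q(t)}\le\frac1{c_0}\,\frac{A_i(t)}{A_i(t)+Q(t)} .\]
Apply Lemma~\ref{terminal}. Since $W_v^*=0$ when $y_v$ is high, the $A_i(\infty)$ and $B$ are independent given the stopped system. By Lemma~\ref{yule}(i), $A_i(\infty)$ has conditional mean at most $3\Phi(\cA_i)$. Jensen's inequality completes the proof.
\end{proof}

\section{Most particles sit at their summit}\label{sec:summit}

In this section and the next we assume \eqref{R}. The following statement needs no exceptional times.

\begin{prop}\label{summit}
Almost surely on $\{\zeta=\infty\}$, the fraction of displaced particles tends to $0$ as $t\to\infty$.
\end{prop}

We begin by putting \eqref{R} in a usable form. Call the intervals $(i2^m,(i+1)2^m]$, for integers $i,m\ge0$, \emph{dyadic}. Write $|I|$ for the length of $I$ and $\Lambda(I)$ for its $d\Lambda$-measure.

\begin{lem}\label{records}
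We have $\sum_{I\text{ dyadic}}(1\wedge\Lambda(I))^2/|I|<\infty$.
\end{lem}

\begin{proof}
Let $X_I=1/|I|$ if $I$ contains at least two records, and $X_I=0$ otherwise. By the Poisson property, $E[X_I]\ge c(1\wedge\Lambda(I))^2/|I|$. The dyadic intervals containing both $R_k$ and $R_{k+1}$ have reciprocal lengths summing to at most $2/(R_{k+1}-R_k)$. So $\sum_IX_I<\infty$ almost surely.

The variables $X_I$ and $X_{I'}$ are independent unless the intervals are nested, and $\sum_{I'\supseteq I}X_{I'}\le2$. So every finite partial sum has variance at most four times its mean. If the means were unbounded, Chebyshev's inequality would give $\sum_IX_I=\infty$ almost surely.
\end{proof}

\begin{lem}\label{heights}
Almost surely on $\{\zeta=\infty\}$, we have $N_{\le c}(t)/N(t)\to0$ for every $c>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{yule}(i), $N_{\le c}(t)=O(e^{ct})$. The line that always follows the first child is a Markov chain with rates $q$, so it leaves every finite set. Thus infinitely many sites are hit. When a site is first hit, reveal its potential and the clan of its first visitor. Given everything revealed earlier, this clan has size at least $c_0e^{(c+1)s}$ at all ages $s$ with probability at least $c_0\Prob(\xi(o)>c+2)>0$. So this happens at some site.
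\end{proof}

Now fix $\eps\in(0,1)$ and an integer $K\ge1+1/\eps$. For a large integer $j$, put
\[a=j-K,\qquad\Gamma=\{x:\xi(x)>a\},\qquad h_j=1\wedge\big(\Lambda(j+2)-\Lambda(j-K)\big).\]
The intervals of length one in Lemma~\ref{records} show that $\sum_jh_j^2<\infty$.

Start one particle at a site $y$ with $\xi(y)=\theta\in(j,j+1]$, and remove particles that hit $\Gamma\setminus\{y\}$. Let $H(s)$ and $D(s)$ count the particles at $y$ and away from $y$, and let
\[G=\sup_se^{-as}\big(D(s)-\eps H(s)\big)_+ .\]

\begin{lem}\label{family}
For all large $j$, uniformly in the network and the potential, $\Ex[G]+P^\xi(G>0)\le C(\log j)/j$.
\end{lem}

\begin{proof}
Put $V=D-\eps H$, and define $T$ by $e^{aT}=j^4$. A jump from $y$ increases $V$ by at most $1+\eps$, and other jumps do not increase it. So the drift of $V$ is at most
\[aD-\eps\theta H+(1+\eps)H\le aV,\]
by the choice of $K$. Therefore
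\begin{equation}\label{late}
e^{-as}V(s)\le e^{-aT}V(T)+M(s),\qquad s\ge T,
\end{equation}
where $M$ is a martingale with $M(T)=0$. The steps of $V$ have size at most $2$ and occur at rate at most $(\theta+1)(H+D)$, and $H(s)+D(s)$ has mean at most $e^{\theta s}$. For large $j$ we have $(\theta-a)T\le1$, so Doob's inequality gives
\begin{equation}\label{noise}
\Ex\Big[\sup_{s\ge T}M(s)^2\Big]\le16(\theta+1)\int_T^\infty e^{(\theta-2a)s}\,ds\le Cj^{-4}.
\end{equation}

Classify the particles away from $y$ by their last departure from $y$. Departures occur at rate at most $H$, and afterwards the branching rate is at most $a$. By Lemma~\ref{yule}(i),
\[\Ex\Big[\sup_{s\le T}e^{-as}D(s)\Big]\le3\int_0^Te^{(\theta-a)s}\,ds\le9T .\]
With \eqref{late} and \eqref{noise}, this bounds $\Ex[G]$.

Next let $n=H+D$ and $\varrho=D/n$. Births contribute at most $(a-\theta)HD/(n(n+1))\le0$ to the drift of $\varrho$. A jump from $y$ increases $\varrho$ by at most $1/n$, and other jumps do not increase it. So $\varrho$ has drift at most $1$, and it reaches $\eps/3$ by time $T$ with probability at most $3T/\eps$. Otherwise $V\le-\eps H/2$ on $[0,T]$.

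A Yule process of rate $a$ is geometric with parameter $e^{-aT}$ at time $T$. So Lemma~\ref{yule}(ii) gives $H(T)\ge e^{aT}/j$, except with probability $C/j$. On both good events, $e^{-aT}V(T)\le-\eps/(2j)$. Then $G>0$ requires $\sup M>\eps/(2j)$, which has probability at most $Cj^{-2}$ by \eqref{noise}.
\end{proof}

Return to the whole system. Among the particles with height in $(j,j+1]$, let $D^j(t)$ count the displaced ones and $H^j(t)$ the others. Put $e_j(t)=(D^j(t)-\eps H^j(t))_+/N(t)$.

\begin{lem}\label{cell}
For all large $j$ and any number of initial particles at $o$,
\[\E\Big[\sup_te_j(t)\Big]\le Ch_j^2+Ch_j\frac{\log j}{j}.\]
\end{lem}

\begin{proof}
Particles whose paths have visited two sites of $\Gamma$ contribute at most $Ch_j^2$, by Proposition~\ref{two} with $\lambda=j+1$. Each of the others descends from an entrant $v$ with $\xi(y_v)\in(j,j+1]$, and belongs to the corresponding copy $(H_v,D_v,G_v)$ of the process in Lemma~\ref{family}. It remains to bound the sum over these $v$ of
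\[\rho_v=\sup_{t\ge\tau_v}\frac{(D_v-\eps H_v)_+(t-\tau_v)}{N(t)} .\]

Use the definitions of Section~\ref{sec:defs} with the same $\Gamma$, but now with $\lambda=a$. The sites $y_v$ in question are then high. Let $Q_v$ and $B_v'$ be $Q$ and $B$ with the term of $v$ omitted, and put $r_v=\sup_{t\ge\tau_v}\omega_v/(\omega_v+Q_v(t))$. By \eqref{lower}, applied without the clan of $v$,
\[\rho_v\le\sup_{t\ge\tau_v}\frac{G_v\omega_v}{G_v\omega_v+c_0Q_v(t)}\le\frac{G_v+\ind_{\{G_v>0\}}}{c_0}\,r_v .\]
Given $\xi$ and the stopped system, $G_v$ and $r_v$ are independent. Also, $r_v$ is a function of the stopped system, the $\chi$'s and the set of high sites. Given these, a high site has potential in $(j,j+1]$ with probability at most $h_j$. So Lemma~\ref{family} gives
\[\E\Big[\sum_v\rho_v\Big]\le Ch_j\frac{\log j}{j}\;\E\Big[\sum_{v:\ y_v\text{ high}}r_v\Big].\]
List the entrants in order of arrival, and apply Lemma~\ref{terminal} to each, with the supermartingale $Q_v$. As $\chi_v$ is independent of $\omega_v$ and $B'_v$,
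\[\E\Big[\sum_{y_v\text{ high}}r_v\Big]\le8\,\E\Big[\sum_{y_v\text{ high}}\frac{\omega_v}{\omega_v+B_v'}\Big]
=\frac8{c_0}\,\E\Big[\sum_{y_v\text{ high}}\frac{\chi_v\omega_v}{B}\Big]\le\frac8{c_0}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{summit}]
The bound in Lemma~\ref{cell} is summable by Cauchy--Schwarz, so $\sum_j\sup_te_j(t)<\infty$ almost surely. For any $j_0$, the displaced fraction at time $t$ is at most
\[\eps+\frac{N_{\le j_0}(t)}{N(t)}+\sum_{j\ge j_0}\sup_se_j(s).\]
Let $t\to\infty$ using Lemma~\ref{heights}, then $j_0\to\infty$, and then $\eps\to0$.
\end{proof}

\section{Applying the bounds at every scale}\label{sec:scales}

One more lemma is needed: a takeover across a gap of size $g$ lasts for time $O(1/g)$.

\begin{lem}\label{sweep}
Let $a\ge0$, $b\ge a+2$ and $\eta\in(0,1)$. Let $\sigma$ be a stopping time of the branching random walk such that, on $\{\sigma<\zeta\}$, at least $\eta N(\sigma)$ particles are at sites with potential above $b$. Let $\ell$ be the Lebesgue measure of $\{t\in[\sigma,\zeta):N_{\le a}(t)\ge\eta N(t)\}$. Then
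\[\Ex[\ell\wedge1]\le\frac{C}{b-a}\,P^\xi(\sigma<\zeta).\]
\end{lem}

\begin{proof}
Condition on the system at time $\sigma<\zeta$. By Lemma~\ref{yule}(i), $N_{\le a}(\sigma+s)\le W^*N(\sigma)e^{as}$ for all $s$, where $W^*$ has mean at most $3$.

Apply Lemma~\ref{yule}(ii) with $\lambda=b-1$ to each particle at a site with potential above $b$. By Markov's inequality, at least half of their clans contain the Yule process, except with probability $2/b$. In that case $N(\sigma+s)\ge\frac\eta2\overline WN(\sigma)e^{(b-1)s}$, where $\overline W$ is an average of copies of $W$. Hence
\[\ell\le\frac1{b-a-1}\log_+\frac{2W^*}{\eta^2\overline W}.\]
By Jensen's inequality $E[\log(1/\overline W)]\le E[\log(1/W)]<\infty$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Fix $\eps\in(0,1)$, and call $t$ \emph{bad} if $N(w_t,t)\le(1-\eps)N(t)$. It is enough to show that the bad times have finite measure. We can then form $\mathcal E$ as the union, over $\eps=1/n$, of tails of these sets of measure at most $2^{-n}$.

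Put $\eta=\eps/8$. For integers $i,m\ge0$, let
\[J_{m,i}=(i2^m,(i+9)2^m],\qquad h_{m,i}=1\wedge\Lambda\big((i2^m,(i+10)2^m]\big).\]
By Proposition~\ref{two} and Lemma~\ref{records},
\begin{equation}\label{contested}
\P\Big(\sup_t\Delta_{J_{m,i}}(t)\ge\frac\eps4\Big)\le Ch_{m,i}^2,
\qquad\sum_{m,i\ge0}2^{-m}h_{m,i}^2<\infty .
\end{equation}
For $m\ge1$, let $\mathcal T_{m,i}$ be the set of times $t<\zeta$ at which
\begin{enumerate}[(a)]
\item $\Delta_{J_{m,i}}(t)\ge\eps/4$;
\item at least $\eta N(t)$ particles are at sites with potential above $(i+4)2^m$;
\item at least $\eta N(t)$ particles have height at most $(i+1)2^m$.
\end{enumerate}
Apply Lemma~\ref{sweep} at the first time that (a) and (b) both hold. With \eqref{contested}, this gives $\E[|\mathcal T_{m,i}|\wedge1]\le C2^{-m}h_{m,i}^2$, which is summable. By Lemma~\ref{heights}, each $\mathcal T_{m,i}$ is bounded. So, almost surely on $\{\zeta=\infty\}$, the union of these sets has finite measure. By \eqref{contested} and Borel--Cantelli, we also have $\sup_t\Delta_{J_{0,i}}(t)<\eps/4$ for all large $i$.

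We claim that every sufficiently large bad time $t$ lies in some $\mathcal T_{m,i}$. By Proposition~\ref{summit}, at most $\eta N(t)$ particles are displaced, so $\max_yp_t(y)\le1-\eps+\eta$. Let $x_-$ be the smallest $x$ such that at least $\eta N(t)$ particles have height at most $x$. Let $x_+$ be the largest $x$ such that at least $2\eta N(t)$ particles have height at least $x$. A fraction at least $1-3\eta$ of the heights lie in $[x_-,x_+]$. So every interval $J\supset[x_-,x_+]$ satisfies
\[\Delta_J(t)\ge(1-3\eta)\big(1-3\eta-\max_yp_t(y)\big)\ge(1-3\eta)(\eps-4\eta)\ge\eps/4 .\]

By Lemma~\ref{heights}, $x_-\to\infty$ as $t\to\infty$. If $x_+-x_-<8$, then $[x_-,x_+]\subset J_{0,i}$ for some large $i$, which we have excluded. So we can choose $m\ge1$ and $i\ge0$ with
\[4\cdot2^m\le x_+-x_-<8\cdot2^m,\qquad i2^m<x_-\le(i+1)2^m .\]
Then $[x_-,x_+]\subset J_{m,i}$, which gives (a), and (c) holds by the definition of $x_-$. Finally, at least $2\eta N(t)$ particles have height at least $x_+>(i+4)2^m$, and at most $\eta N(t)$ of them are displaced. This gives (b).
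\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
Fix $\xi$ and $\eps$, and let $\delta=\inf_n(t_{n+1}-t_n)$. The time $T$ of the first branching or jump is exponential with some rate $r>0$, and is independent of the process seen from time $T$. That process determines the event $\{\zeta=\infty\}$ and the set $\mathcal B=\{s\ge0:T+s\text{ is bad}\}$. Given it, on $\{\zeta=\infty\}$, the expected number of bad $t_n\ge T$ is
\[\int_{\mathcal B}\ \sum_{n:\,t_n>s}re^{-r(t_n-s)}\,ds\le\frac{r|\mathcal B|}{1-e^{-r\delta}}<\infty .\]
This proves the first statement. The second follows because every sequence tending to infinity has a subsequence with gaps at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pam}]
Define $\Delta_J(t)$, $e_j(t)$ and $U_{\le c}(t)$ for the PAM by replacing each particle count by its $P^\xi$-mean. Fix $\xi$ with $U$ finite, and start the branching system with $n$ particles. For each $t$, its $\Delta_J(t)$ and $e_j(t)$ converge to those of the PAM as $n\to\infty$, by the law of large numbers and Scheff\'e's lemma. The constants in Proposition~\ref{two} and Lemma~\ref{cell} do not depend on $n$. By Fatou's lemma, their bounds on $\sup_t\Delta_J$ and $\sup_te_j$ hold for the PAM, on the event that $U$ is finite.

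Lemma~\ref{heights} holds for the PAM because $U_{\le c}(t)\le e^{ct}$, while some accessible site has potential above $c+2$. To replace Lemma~\ref{sweep}, suppose that $s<t$ both lie in $\mathcal T_{m,i}$, and put $a=(i+1)2^m$ and $b=(i+4)2^m$. Then
\[\eta^2e^{(b-1)(t-s)}U(s)\le\eta U(t)\le U_{\le a}(t)\le e^{a(t-s)}U(s),\]
so $t-s\le C2^{-m}$. The proofs of Proposition~\ref{summit} and Theorem~\ref{main}(i) use nothing else.
\end{proof}

\section{The condition and the exceptional times are needed}\label{sec:sharp}

\subsection{A network on which every record leads}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Convergence of the series in \eqref{R} is a tail event for the Poisson process $(\Lambda(R_k))$. So the series diverges almost surely, and hence so does $\sum_k1/(1+R_{k+1}-R_k)$.

Take $S=\{0,1,2,\dots\}$ and $o=0$, with $q(n,n+1)=\kappa_n\in(0,1/(n+1)]$ and no other jumps. Call $n$ a \emph{record site} if $\xi(n)>\max_{i<n}\xi(i)$. Put $\kappa_0=1$ and $t_0=0$. Suppose that $\kappa_0,\dots,\kappa_{n-1}$ have been chosen, and make $n$ absorbing for the moment. Then $n$ is hit almost surely, and if it is a record site its share of the population tends to $1$. Choose $t_n\ge t_{n-1}+1$ so that, with probability at least $1-2^{-n}$, either $n$ is not a record site or its share at time $t_n$ is at least $3/4$. Then choose $\kappa_n$ so small that a jump from $n$ occurs by time $t_n$ with probability at most $2^{-n}$.

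By Borel--Cantelli, for all large $n$ no site beyond $n$ is hit by time $t_n$, so $\zeta=\infty$. Moreover, every large record site $n$ has share at least $3/4$ at time $t_n$. Given $\xi$, the clans of the first visitors to large record sites survive independently with probability at least $1/2$. So $N$ grows at least exponentially, and $\int_0^\infty dt/N(t)<\infty$.

Let $\pi_x(t)=N(x,t)/N(t)$, and let $M_x$ be its martingale part. A birth or a jump changes the vector $\pi$ by at most $\sqrt2/N$ in $\ell^2$. There is one birth for each value of $N$, and jumps occur at rate at most $N$. If we stop when $\int dt/N$ reaches any fixed value, Doob's inequality therefore gives $\sum_x\E[\sup_tM_x(t)^2]<\infty$. Consequently $\sup_t|M_x(t)|\to0$ almost surely as $x\to\infty$.

Let $n<n'$ be large consecutive record sites, and put $g=\xi(n')-\xi(n)$. During $[t_n,t_{n'}]$ the share $\pi_n$ falls from at least $3/4$ to at most $1/4$. All occupied sites have potential at most $\xi(n)+g$, so the drift of $\pi_n$ is at least $-(1+g)$. Its martingale part, and hence its jumps, are $o(1)$. So $\pi_n$ spends time at least $1/(4(1+g))$ in $(1/3,2/3)$, and at such times no site has share above $2/3$. The sum of these durations diverges.
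\end{proof}

\subsection{A network on which many takeovers coincide}

We build a chain of layers. Each is seeded when the previous one holds about $e^L$ particles, and grows about $L$ times faster. All the layers then reach size about $e^L$ together.

\begin{proof}[Proof of Theorem~\ref{cascade}]
\emph{The network.} Let $(k_j)$ take each value $k\ge2$ infinitely often, and let $S_0=\{o\}$. At stage $j$, with $k=k_j$, form $S_j$ by adding layers $V_1,\dots,V_k$ to $S_{j-1}$, where
\[|V_i|=\lceil m_i^\alpha\rceil,\qquad m_i=mL^{i-1}.\]
Put rate $\delta$ from each site of $S_{j-1}$ to each site of $V_1$, and rate $m_ie^{-L}$ from each site of $V_i$ to each site of $V_{i+1}$. We choose $m$ large, then $\delta$ small, then $L$ large, all depending on $j$. In particular, stage $j$ adds at most $2^{-j}$ to the total rate out of any site. Put $t_j=2L\ge j$. We take the $\delta$'s of all later stages so small that a particle leaves $S_j$ by time $t_j$ with probability at most $2^{-j}$. Then $\zeta=\infty$ almost surely, and it suffices to study the system on $S_j$ without the later edges.

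We realize the process as follows. Each site $x$ has a unit Poisson process $\Pi_x$, with first point $E_x$. An immigrant arrives at $x$ whenever the clock $\int_0^t\sum_yN(y,s)q(y,x)\,ds$ reaches a point of $\Pi_x$. It is chosen among the particles in proportion to their jump rates to $x$. Each immigrant to $x$ has its own Yule tree of rate one, run at speed $\xi(x)$. Its clan is what remains of the tree after emigrants and their subtrees are deleted.

\emph{A favourable event.} Fix $b\ge2$ so that a Yule process of rate one stays in $[e^s/b,\,be^s]$ for all $s$ with positive probability, and put $K=(30b)^3$. Let $F_j$ be the event that each $V_i$ contains a site $y_i$ with potential $\xi_i\in[m_i,2m_i]$, that the other sites of $V_1$ have potential below $m$, and that for $i\ge2$:
\begin{itemize}
\item $\Pi_{y_i}$ has exactly one point in $[0,K]$, and it lies in $[1,2]$;
\item the first Yule tree at $y_i$ stays in $[e^s/b,\,be^s]$;
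\item every other $x\in V_i$ satisfies $\xi(x)\log\big(K/(E_x\wedge1)\big)\le m_i/4$.
\end{itemize}
A given site violates the last inequality with probability $O(m_i^{-\alpha})$. Summing over the disjoint choices of the $y_i$ gives $\P(F_j)\ge c^k$, where $c>0$ depends only on $\alpha$. The events $F_j$ are independent.

Choose $m$ and $\delta$ so that, except with probability $2^{-j}$, all potentials in $S_{j-1}$ are below $m$ and every site of $V_1$ is hit. The latter holds if the clan of the initial particle survives, which is likely when the total rate out of $o$ is small, and more generally if any clan in $S_{j-1}$ survives. The last layer of $S_{j-1}$ (or $o$, if $j=1$) is left only at rate $\delta|V_1|$, and before stage $j$ was added it was reached except with probability at most $2^{-(j-1)}$. To avoid accumulating these errors, note that at the previous stage every line ends in a site with no outgoing edges; so some clan in $S_{j-1}$ survives with probability tending to one as $\delta\to0$. We work on these events and on $F_j$. From now on we also discard events whose probability tends to $0$ as $L\to\infty$.

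\emph{Growth of the layers.} Let $N_i(t)$ be the population of $V_i$. For $i\ge2$, let $\sigma_i$ be the hitting time of $y_i$. If emigrants from $V_1$ are not deleted, then $e^{-\xi_1t}N(y_1,t)$ has a finite positive limit, whose law does not depend on $L$. We call it $e^{-\xi_1\sigma_1}$. The other sites of $S_{j-1}\cup V_1$ hold $o(e^{\xi_1t})$ particles. We claim that
\begin{equation}\label{layers}
\frac1{2b}e^{\xi_i(t-\sigma_i)}-e^{L/2}\le N_i(t)\le be^{\xi_i(t-\sigma_i)}+e^{L/2}
\qquad\text{for }0\le t\le\theta_i:=\sigma_i+\frac{2L}{m_i}.
\end{equation}

All times below are at most $3L$. The deleted fraction of the trees at $y_i$ has drift at most the total jump rate from $y_i$, which is $e^{-L}L^{O(1)}$. So we may assume that it stays below $1/2$. This proves \eqref{layers} for $i=1$.

Suppose that \eqref{layers} holds for some $i<k$, and put $s_i=\sigma_i+L/\xi_i$. All sites of $V_{i+1}$ have the clock $A(t)=m_ie^{-L}\int_0^tN_i(s)\,ds$, and for $t\le\theta_i$,
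\[\frac1{4b}e^{\xi_i(t-s_i)}-e^{-L/3}\le A(t)\le be^{\xi_i(t-s_i)}+e^{-L/3}.\]
Hence $|\sigma_{i+1}-s_i|\le\log(9b)/m_i$. Since $\theta_{i+1}=\sigma_{i+1}+2/m_i$, it follows that $\theta_{i+1}\le\theta_i$ and $A(\theta_{i+1})\le K$. So $y_{i+1}$ receives exactly one immigrant by time $\theta_{i+1}$, and its tree gives the main terms in \eqref{layers} for $i+1$.

We may assume that $E_x>2e^{-L/3}$ for all other $x\in V_{i+1}$. Such a site is not hit before time $s_i-m_i^{-1}\log(2b/(E_x\wedge1))$. So by time $\theta_{i+1}$ it has been occupied for at most $m_i^{-1}\log(K/(E_x\wedge1))$, and on $F_j$ its trees have been run for time at most $L/4$. There are at most $\Pi_x([0,K])$ of them. The total size at time $L/4$ of all these trees has mean at most $K|V_{i+1}|e^{L/4}$, so we may assume that it is at most $e^{L/2}$. This proves \eqref{layers}.

\emph{Conclusion.} We have $|s_{i+1}-s_i|\le(1+\log(9b))/m_i$. So $|s_k-s_i|\le C/m_i$ and $s_k\le\theta_i$ for every $i$, where $C$ is absolute. Also $j\le s_k\le t_j$ for large $L$. By \eqref{layers}, at time $s_k$ each of the $k$ layers holds between $ce^L$ and $Ce^L$ particles, with absolute constants, while $S_{j-1}$ holds $o(e^L)$. So no site has share above $C/k$.

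Choose $L$ so that the discarded events have total probability at most $2^{-j}$. By the two Borel--Cantelli lemmas, almost surely, for every $k$ the largest share is at most $C/k$ at arbitrarily large times.
\end{proof}

\end{document}
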